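\documentclass[a4paper,11pt]{amsart}
\usepackage[OT2,OT1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{mainthm}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{que}[thm]{Question}
\newtheorem{para}[thm]{--}
\numberwithin{equation}{section}

\DeclareSymbolFont{cyrletters}{OT2}{wncyr}{m}{n}
\DeclareMathSymbol{\Sha}{\mathalpha}{cyrletters}{"58}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\tr}{tr}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Zl}{\Z_\ell}
\newcommand{\Ql}{\Q_\ell}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\Tl}{\mathrm T_\ell}
\newcommand{\Vl}{\mathrm V_\ell}
\newcommand{\TL}{\mathrm T_\Lambda}
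\newcommand{\hot}{\mathbin{\widehat\otimes}}
\newcommand{\Sdiv}{\Sha^0_{\mathrm{div}}}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fu}{\mathfrak u}
\newcommand{\eps}{\varepsilon}

\title[Finiteness and duality for 1--motives]{On finiteness and duality for the second Tate--Shafarevich group of a 1--motive}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the Pontryagin dual of the second Tate--Shafarevich group of an arbitrary 1--motive over a number field, and classify the semiabelian varieties $G$ such that this group is finite for the duals of all 1--motives $[Y\to G]$. This gives the optimal form of a finiteness theorem of Jossen. We show by counterexamples that the accompanying assertion of perfect duality needs a correction, which we supply. We also realise the Leopoldt defect as the corank of a Tate--Shafarevich group.
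\end{abstract}

\maketitle

\section*{Introduction and overview}

Let $k$ be a number field and let $M=[u:Y\to G]$ be a 1--motive over $k$ with dual $M^\vee$. Thus $Y$ is a lattice, placed in degree $-1$, and $G$ is an extension of an abelian variety $A$ by a torus $T$. We write $\Sha^i(k,M)$ for the kernel of $H^i(k,M)\to\prod_vH^i(k_v,M)$, using Tate cohomology at the infinite places. The theorems of Poitou--Tate and Cassels--Tate suggest that $\Sha^i(k,M)$ should be dual to $\Sha^{2-i}(k,M^\vee)$. For $i=1$, Harari and Szamuely proved this modulo divisible subgroups \cite{HS}. For $i=0$ there is a pairing
\begin{equation}
\Sha^0(k,M)\times\Sha^2(k,M^\vee)\longrightarrow\Q/\Z\tag{$\ast$}
\end{equation}
with finite first factor and trivial left kernel.

Jossen \cite{Jos} discovered that $\Sha^2(k,M^\vee)$ can be infinite. He proved that it is finite if $G$ is a torus of dimension one, or an abelian variety without repeated simple factors over $\overline k$. His main theorem (\cite{Jos}, Theorem 3) also asserts that $(\ast)$ is perfect in these cases. For general $M$, Harari and Szamuely defined a profinite substitute $\Sha^0_\wedge(k,M)$ for $\Sha^0(k,M)$, which is dual to $\Sha^2(k,M^\vee)$ provided that $\Sha^1(k,A)$ is finite (\cite{HS}, \S5, and \cite{Jos}, 2.3).

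Our first result is a duality theorem without any hypothesis. For a prime number $\ell$, put
$$\Sha^0_\ell(k,M):=\ker\Big(H^0(k,M)\otimes\Zl\longrightarrow\prod_vH^0(k_v,M)\hot\Zl\Big),$$
where $-\hot\Zl$ is $\ell$--adic completion and the tensor product on the left is the ordinary one. Let $\Sdiv(k,M)$ be the group of torsion elements of $H^0(k,M)$ which become divisible by every positive integer in each $H^0(k_v,M)$. It contains $\Sha^0(k,M)$.

\begin{mainthm}\label{M1}
For every 1--motive $M$ over $k$ and every $\ell$, the $\Zl$--module $\Sha^0_\ell(k,M)$ is finitely generated, and the $\ell$--part of $(\ast)$ extends to a perfect pairing
$$\Sha^0_\ell(k,M)\times\Sha^2(k,M^\vee)[\ell^\infty]\longrightarrow\Q/\Z .$$
The group $\Sdiv(k,M)$ is finite, the ranks $r_\ell$ of the modules $\Sha^0_\ell(k,M)$ are bounded, and
$$\Sha^2(k,M^\vee)\simeq\Hom(\Sdiv(k,M),\Q/\Z)\oplus\bigoplus_\ell(\Ql/\Zl)^{r_\ell}.$$
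\end{mainthm}

In particular, the duality for $\Sha^0_\wedge$ holds whether or not $\Sha^1(k,A)$ is finite. A formula for $r_\ell$, again for all 1--motives, is given in Theorem \ref{rank}.

Our second result finds the exact hypothesis on $G$ for the finiteness theorem. Over $\overline k$, let $A_0$ be the image in $A$ of the largest abelian subvariety of $G$. For a simple abelian variety $C$ over $\overline k\subseteq\mathbb C$, let $a_C$ and $b_C$ be its multiplicities up to isogeny in $A_0$ and in $A/A_0$. Let
$$d_C:=2\dim C/\operatorname{rank}\End(C)$$
be the dimension of $H_1(C(\mathbb C),\Q)$ over $\End(C)\otimes\Q$, and define $\eps_C$ by the Albert type of $C$:
$$\begin{array}{c|cccc}\text{type}&\text{I}&\text{II}&\text{III}&\text{IV}\\ \hline \eps_C&1&0&-2&-1\end{array}$$

\begin{mainthm}\label{M2}
For a semiabelian variety $G$ over $k$, the following are equivalent.
\begin{enumerate}
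\item[(i)] The group $\Sha^2(K,M^\vee)$ is finite for every finite extension $K|k$ and every 1--motive $M=[Y\to G]$ over $K$.
\item[(ii)] We have $\dim T\le1$, and every simple $C$ satisfies
$$a_C\le d_C\qquad\text{and}\qquad\big(\,b_C\le d_C\quad\text{or}\quad a_C+b_C\le2d_C+\eps_C\,\big).$$
\end{enumerate}
When they hold, $\Sdiv(K,M)\times\Sha^2(K,M^\vee)\to\Q/\Z$ is a perfect pairing of finite groups for all such $K$ and $M$.
\end{mainthm}

For example, suppose that $\End(C)=\Z$ and $\dim C=g$. The hypothesis of \cite{Jos} allows $G=C$, but not $C^2$ or any extension of $C$ by $\Gm$. By Theorem \ref{M2}, property (i) holds for $C^n$ exactly when $n\le2g$. For an extension of $C^n$ by $\Gm$ containing no nonzero abelian variety, it holds exactly when $n\le4g+1$.

The inequality $a_C\le d_C$ is the one under which Banaszak and Kraso\'n \cite{BK} detect linear dependence on abelian varieties, up to torsion, by reduction maps. Our proof of its necessity follows the pattern of the examples in \cite{Schi}, \cite{JP} and \cite{Jos}, \S7. The other inequality comes from the deficient points of Jacquinot and Ribet \cite{JR}, whose effect on orders of reductions is studied in \cite{ND}. As in \cite{Jos}, our use of $\ell$--adic Lie algebras goes back to Serre \cite{Ser}.

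One cannot replace $\Sdiv$ by $\Sha^0$ in Theorem \ref{M2}. In fact the perfectness assertion of \cite{Jos}, Theorem 3, is false as stated, and no condition on a nonzero $G$ alone can repair it. A condition on the lattice does.

\begin{mainthm}\label{M3}
\textup{(1)} There is a 1--motive $M=[Y\to\Gm]$ over $\Q$ with $\Sha^0(\Q,M)=0$ and $\Sha^2(\Q,M^\vee)\simeq\Z/2\Z$. For every $G\ne0$ over $k$ and every $\ell$, there is a 1--motive $M=[Y\to G]$ over a finite extension $K$ of $k$ with $\Sha^0(K,M)=0$ and $\Sha^2(K,M^\vee)[\ell]\neq0$.

\textup{(2)} Let $M=[u:Y\to G]$ be a 1--motive over $k$ and set $Z:=\ker u$. Suppose that $G$ is isogenous to $A\times T$, that $\dim T\le1$, and that $a_C\le d_C$ for all $C$. Then $\Sha^2(k,M^\vee)$ is dual to $\Sdiv(k,M)$, and
$$\Sha^1(k,Z)\subseteq\Sdiv(k,M)\subseteq\ker\Big(H^1(k,Z)\to\prod_vH^1(k_v,Y)\Big).$$
The pairing $(\ast)$ is perfect if all maps $H^1(k_v,Z)\to H^1(k_v,Y)$ are injective, for instance if $u$ is injective, if $Z$ is constant, or if $Z$ is a direct factor of the Galois module $Y$.
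\end{mainthm}

Finally, Theorem 2 of \cite{Jos} deduces Leopoldt's conjecture from the finiteness of $\Sha^2$ for all 1--motives $[\Z^r\to\Gm^s]$, and Question 8.3 there asks for a converse. It turns out that this finiteness never holds, but that a single 1--motive gives an equivalence.

\begin{mainthm}\label{M4}
\textup{(1)} There is a 1--motive $M=[\Z^8\to\Gm^3]$ over $\Q$ such that $\Sha^2(k,M^\vee)$ contains $\Q/\Z$ for every number field $k$.

\textup{(2)} For every $k$ and $\ell$ there is an explicit 1--motive $M=[\Z^r\to\Gm^s]$ over $k$ such that the corank of $\Sha^2(k,M^\vee)[\ell^\infty]$ is the Leopoldt defect of $k$ at $\ell$.
\end{mainthm}

\medskip
\noindent{\bf Overview:} Section \ref{S1} proves Theorem \ref{M1}. In section \ref{S2} we attach a cone of linear forms to a group of rational points, and express $r_\ell$ in terms of it. Section \ref{S3} contains the linear algebra which decides whether these cones are dense, and Theorem \ref{M2} follows in section \ref{S4}. Sections \ref{S5} and \ref{S6} treat Theorems \ref{M3} and \ref{M4}. We close with some questions.

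\tableofcontents

\section{The dual of $\Sha^2(k,M^\vee)$}\label{S1}

We fix a prime $\ell$, and write $\Gamma_K:=\Gal(\overline k|K)$ for a finite extension $K$ of $k$. In this section we show that every locally trivial class in $H^1(k,\Tl M)$ comes from rational points.

\begin{thm}\label{kummer}
The Kummer map induces an isomorphism $\Sha^0_\ell(k,M)\to\Sha^1(k,\Tl M)$.
\end{thm}

\begin{para}\label{facts}
We use the following formal results from sections 1 and 2 of \cite{Jos}, which are not affected by Theorem \ref{M3}. Over $k$ and over its completions there are exact sequences
\begin{equation}\label{kumseq}
0\to H^0(k,M)\hot\Zl\to H^1(k,\Tl M)\to\Tl H^1(k,M)\to0
\end{equation}
(Proposition 1.9). Poitou--Tate duality gives a perfect pairing between $\Sha^1(k,\Tl M)$ and $\Sha^2(k,M^\vee)[\ell^\infty]$, and $(\ast)$ is obtained from it by restriction (2.2 and 2.3). We have $\Sha^0(k,M)\cong\Sha^1(k,\ker u)$ (Proposition 2.5).

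We also use four standard facts on abelian varieties $B,B'$ over $K$.
\begin{itemize}
\item The $\Gamma_K$--module $\Vl B$ is semisimple, and $\Hom_{\Gamma_K}(\Vl B,\Vl B')=\Hom_K(B,B')\otimes\Ql$ (Faltings \cite{Fal}).
\item The image of $\Gamma_K$ in $\GL(\Vl B)$ contains all homotheties close to $1$ (Bogomolov \cite{Bog}).
\item At a good place $v\nmid\ell$ with $q$ residue classes, the eigenvalues of Frobenius on $\Vl B$ have absolute value $q^{1/2}$ (Weil).
\item For $z\in B(K)$, the values of the Kummer cocycle of $z$ on $\ker(\Gamma_K\to\GL(\Vl B))$ span $\Vl B_z$, where $B_z$ is the neutral component of the Zariski closure of $\Z z$ (Ribet \cite{Rib}; see \cite{Jos}, Theorem 3.5).
\end{itemize}
\end{para}

\begin{lem}\label{free}
The group $H^0(k,M)$ is the direct sum of a finite and a free abelian group. The map $H^0(k,M)\otimes\Zl\to H^1(k,\Tl M)$ is injective with torsion free cokernel.
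\end{lem}

\begin{proof}
An abelian group is of the stated form if and only if it has a free subgroup of finite index. This property passes to subgroups, to quotients by finitely generated subgroups, and to larger groups with finitely generated quotient. It holds for the multiplicative group of a number field, hence for $T(k)$, hence for $G(k)$ by the Mordell--Weil theorem, and hence for $H^0(k,M)$ because $H^1(k,Y)$ is finite. For such a group $H$, the map $H\otimes\Zl\to H\hot\Zl$ is injective with torsion free cokernel. The last term of \eqref{kumseq} is torsion free as well.
\end{proof}

\begin{lem}\label{alg}
Suppose that $Y$ is constant and $T$ is split over $K$. If a continuous cocycle $c:\Gamma_K\to\Vl G$ vanishes on $N:=\ker(\Gamma_K\to\GL(\Vl M))$, then its class lies in $G(K)\otimes\Ql\subseteq H^1(K,\Vl G)$.
\end{lem}

\begin{proof}
We first show that the image $\overline c$ of $c$ in $H^1(K,\Vl A)$ lies in $A(K)\otimes\Ql$. We may assume $A\ne0$. The group $N_0:=\ker(\Gamma_K\to\GL(\Vl A))$ then acts trivially on $\Vl T$. The map $Y\to A$ and the extension class of $G$ define a rational point $z$ of $B:=A^{\operatorname{rank}Y}\times(A^\vee)^{\dim T}$. Let $\kappa:N_0\to\Vl B$ be its Kummer homomorphism. Up to signs, the components of $\kappa(\sigma)$ are the maps $Y\to\Vl A$ and $\Vl A\to\Vl T$ induced by $\sigma-1$. Thus $\ker\kappa/N$ embeds equivariantly in $\Hom(Y,\Vl T)$.

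The restriction of $\overline c$ to $N_0$ is an equivariant homomorphism. It vanishes on $\ker\kappa$, because $\Vl A$ and $\Vl T$ have different weights. By Faltings's theorem it therefore equals $f\circ\kappa$ for some $f\in\Hom_K(B,A)\otimes\Ql$. The difference between $\overline c$ and the class of $f(z)$ comes from $H^1(\Gamma_K/N_0,\Vl A)$. This group is zero, since $\Gamma_K/N_0$ contains a nontrivial homothety.

By Hilbert's Theorem 90, $f(z)$ lifts to $G(K)\otimes\Ql$, and we subtract the class of a lift from $c$. The difference is unramified outside a finite set $S$ containing the places above $\ell\infty$. So it comes from a class in $H^1(K,\Vl T)$ unramified outside $S$. These classes form $T(\cO_{K,S})\otimes\Ql$, by Kummer theory and finiteness of the class group.
\end{proof}

\begin{proof}[Proof of Theorem \ref{kummer}]
By \eqref{kumseq} and Lemma \ref{free}, it suffices to show that every $c\in\Sha^1(k,\Tl M)$ has a nonzero multiple in $H^0(k,M)\otimes\Zl$. The Kummer map commutes with corestriction, so we may pass to a finite extension $K$ as in Lemma \ref{alg}. Represent $c$ by a cocycle. The set of $\sigma\in\Gamma_K$ with $c(\sigma)\in(\sigma-1)\Tl M$ is closed, by compactness of $\Tl M$, and contains the decomposition groups. By Chebotarev's theorem it is all of $\Gamma_K$. Hence $c$ takes values in $\Tl G$ and vanishes on $N$, and Lemma \ref{alg} applies.
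\end{proof}

\begin{proof}[Proof of Theorem \ref{M1}]
The perfect pairing comes from Theorem \ref{kummer} and \ref{facts}. The group $\Sdiv(k,M)$ is finite by Lemma \ref{free}, and its $\ell$--part is the torsion of $\Sha^0_\ell(k,M)$.

Let $K|k$ be a finite Galois extension splitting $Y$ and $T$. Let $S$ be a finite set of places outside which $M$ has good reduction. The group $\Lambda:=G(\cO_{K,S})$ is finitely generated and contains $u(Y)$. The quotient $G(K)/\Lambda$ embeds in the direct sum, over $v\notin S$, of the groups $G(K_v)/G(\cO_v)\simeq\Z^{\dim T}$. Therefore
\begin{equation}\label{integral}
\Sha^0_\ell(K,M)\subseteq(\Lambda/u(Y))\otimes\Zl .
\end{equation}
Restriction and corestriction give
\begin{equation}\label{descent}
\Sha^0_\ell(k,M)\otimes\Q=\big(\Sha^0_\ell(K,M)\otimes\Q\big)^{\Gal(K|k)}.
\end{equation}
So $\Sha^0_\ell(k,M)$ maps to $(\Lambda/u(Y))\otimes\Zl$ with finite kernel. It is thus finitely generated, of rank at most that of $\Lambda$. The description of the torsion group $\Sha^2(k,M^\vee)$ follows by duality.
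\end{proof}

\section{Frobenius sections and the corank of $\Sha^2$}\label{S2}

In this section $G$ is a nonzero semiabelian variety over $K$ whose torus is split. We put $V:=\Vl G$, $V_1:=\Vl A$ and $V_2:=\Vl T$. Our aim is a formula for $r_\ell$ in which all but finitely many local conditions are replaced by one inequality.

\begin{para}\label{cone}
For a finitely generated subgroup $\Lambda\subseteq G(K)$, put $\widehat\Lambda:=\Lambda\otimes\Zl$, and let $\TL$ be the $\ell$--adic Tate module of the group $G(\overline k)/\Lambda$. It is a free $\Zl$--module, and the connecting map of
\begin{equation}\label{TL}
0\to\Tl G\to\TL\to\widehat\Lambda\to0
\end{equation}
is the Kummer map. A finite dimensional subspace $W\subseteq G(K)\otimes\Ql$ lies in some $\Lambda\otimes\Ql$, and so determines an extension $0\to V\to V_W\to W\to0$.

Let $\fl$ be the Lie algebra of the image of $\Gamma_K$ in $\GL(V_W)$, and let $\fu\subseteq\fl$ be the ideal acting trivially on the graded pieces $W$, $V_1$ and $V_2$. An element $n\in\fu$ induces maps $\alpha_n:W\to V_1$ and $\beta_n:V_1\to V_2$. The elements for which both vanish form a subspace $\fu_2\subseteq\Hom(W,V_2)$. We define the cone
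$$\cC_W:=\{\pi_1\alpha_n+\pi_2\gamma\mid \pi_1\in V_1^*,\ \pi_2\in V_2^*,\ n\in\fu,\ \gamma\in\fu_2\}\subseteq W^* .$$
It does not change when $K$ is enlarged. Density and closure always refer to the $\ell$--adic topology.
\end{para}

\begin{para}\label{data}
Let $X\subseteq\Lambda$ be a subgroup, and put $W:=\Lambda\otimes\Ql$ and $X_\ell:=X\otimes\Ql$. For $\phi\in W^*$ put $\|\phi\|_X:=\max_{x\in X}|\phi(x)|$. Let $S$ be a finite set of finite places, containing those above $\ell$, such that $G$ has good reduction outside $S$ and $\Lambda\subseteq G(\cO_{K,S})$. For each finite place $v$ put
$$R_v:=\ker\big(\widehat\Lambda\to G(K_v)\hot\Zl\big).$$
By \eqref{TL}, $R_v$ is the image of the invariants in $\TL$ of a decomposition group at $v$. Let $\widetilde X$ be the space of those $P\in W$ which satisfy the following conditions.
\begin{enumerate}
\item[(a)] There is a constant $c$ with $|\phi(P)|\le c\,\|\phi\|_X$ for all $\phi\in\cC_W$.
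\item[(b)] We have $P\in X_\ell+R_v\otimes\Q$ for all $v\in S$.
\end{enumerate}
If $\cC_W$ is dense in $W^*$, then (a) forces $P\in X_\ell$. At the other extreme, if no nonzero form in the closure of $\cC_W$ vanishes on $X$, then every $P$ satisfies (a), by compactness of the unit sphere.
\end{para}

\begin{thm}\label{rank}
Let $M=[u:Y\to G]$ be a 1--motive over $K$ with $Y$ constant and $u(Y)=X$. Then
$$\widetilde X/X_\ell=(W/X_\ell)\cap(\Sha^0_\ell(K,M)\otimes\Q).$$
Consequently, for any 1--motive over $k$, taking for $K|k$ a finite Galois extension splitting $Y$ and $T$, and $\Lambda=G(\cO_{K,S})$, we have $r_\ell=\dim(\widetilde X/X_\ell)^{\Gal(K|k)}$.
\end{thm}

\begin{para}\label{grading}
Let $W$ be as in \ref{cone}. There is an element $h\in\fl$ acting on $W$, $V_1$, $V_2$ as $0$, $1$, $2$. For $A\ne0$ this follows from Bogomolov's theorem and the Weil pairing, and for $A=0$ it holds because the cyclotomic character has open image. The eigenspaces of $h$ and of $\operatorname{ad}h$ give decompositions
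$$V_W=W\oplus V_1\oplus V_2,\qquad\fl=\fl_0\oplus\fu_1\oplus\fu_2,\qquad\fu=\fu_1\oplus\fu_2 ,$$
where $\fl_0$ annihilates $W$. Write $\gamma_n$ for the component of $n\in\fu$ in $\fu_2$. The kernel of $h+n$ is the image of a section $s_n:W\to V_W$, and solving $(h+n)s_n=0$ gives
\begin{equation}\label{section}
s_n-s_0=-\alpha_n+\tfrac12(\beta_n\alpha_n-\gamma_n).
\end{equation}

We note two consequences of the grading. First, for $W'\subseteq W$ the map of Lie algebras is a graded surjection, so $\cC_{W'}$ is the image of $\cC_W$ under restriction. Second,
\begin{equation}\label{faithful}
w\in W\ \text{ and }\ \fu w=0\quad\Longrightarrow\quad w=0 .
\end{equation}
Indeed, $s_0(w)$ is then fixed by an open subgroup of $\Gamma_K$, and the Kummer map is injective over every number field by Lemma \ref{free}.
\end{para}

\begin{lem}\label{scaling}
The cone $\cC_W$ consists of the forms $\pi\circ(s_n-s_0)$ with $\pi\in V^*$ and $n\in\fu$. Every element of $\cC_W$ can be written in this way with $\pi$ arbitrarily small.
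\end{lem}

\begin{proof}
By \eqref{section}, the form $\pi=(-\pi_1-\pi_2\beta_n,\,-2\pi_2)$ on $V_1\oplus V_2$ satisfies $\pi(s_n-s_0)=\pi_1\alpha_n+\pi_2\gamma_n$. For fixed $n$, every $\pi\in V^*$ has this shape, which proves the first claim. The form $\pi(s_n-s_0)$ does not change if we multiply the two components of $n$ by $t,t^2$ and those of $\pi$ by $t^{-1},t^{-2}$. Now let $|t|$ grow.
\end{proof}

In the situation of \ref{data}, a Frobenius element at $v\notin S$ has no eigenvalue $1$ on $V$. Its fixed space in $V_W$ is therefore the image of a section $s_v$, which we call a \emph{Frobenius section}. We allow all choices of a place of $\overline k$ above $v$.

\begin{lem}\label{frob}
The Frobenius sections form a dense subset of $\{s_n\mid n\in\fu\}$.
\end{lem}

\begin{proof}
A Frobenius element $\sigma$ acts by conjugation on the affine space $h+\fu$. For weight reasons it has no eigenvalue $1$ on $\fu$, so it fixes some $h+n$. It then preserves $s_n(W)$, whence $s_v=s_n$.

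Conversely, for small $t\ne0$ the element $\exp(t(h+n))$ lies in the image of $\Gamma_K$, has no eigenvalue $1$ on $V$, and fixes $s_n(W)$. On the open set of elements without eigenvalue $1$ on $V$, the fixed section varies continuously. Frobenius elements are dense by Chebotarev's theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{rank}]
The class of $P\in\widehat\Lambda$ vanishes in $H^0(K_v,M)\hot\Zl$, for finite $v$, if and only if $P\in\widehat X+R_v$. The groups at infinite places are killed by $2$, and the torsion of $\widehat\Lambda$ is finite. We may thus ignore infinite places, and replace $\widehat\Lambda$, $\widehat X$ and $R_v$ by their images in $W$. Then $s_v(R_v)=\TL\cap s_v(W)$ for $v\notin S$. Condition (b) accounts for the places in $S$. It remains to show that $P\in\widehat\Lambda$ satisfies (a) if and only if one fixed nonzero multiple of $P$ lies in $\widehat X+R_v$ for all $v\notin S$.

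Suppose that $P\in\widehat X+R_v$ for all $v\notin S$. Let $\phi\in\cC_W$ and $\delta>0$. By Lemma \ref{scaling} we can write $\phi=\pi(s_n-s_0)$ with $|\pi|\le\delta$ on the bounded set $V\cap(\TL+s_0\widehat\Lambda)$. By Lemma \ref{frob} there is a Frobenius section with $|\pi(s_n-s_v)|\le\delta$ on $\widehat\Lambda$. Write $P=x+w$ with $x\in\widehat X$ and $w\in R_v$. Since $s_v(w)\in\TL$, we get $|\phi(w)|\le\delta$. So $|\phi(P)|\le\max(\|\phi\|_X,\delta)$ for every $\delta$, which gives (a).

Conversely, suppose that (a) holds with $c\ge1$. Choose $c_0\ge1$ such that every linear form which is integral on $\TL$ is bounded by $c_0$ on $s_0\widehat\Lambda$. Let $v\notin S$, and let $\chi\in W^*$ be integral on the lattice $\widehat X+R_v$. As $s_v(R_v)$ is saturated in $\TL$, we have $\chi=\psi s_v$ for some $\psi$ integral on $\TL$. The form
$$\phi:=\psi(s_v-s_0)=\chi-\psi s_0$$
lies in $\cC_W$ by the two lemmas, and $\|\phi\|_X\le c_0$. Hence $|\phi(P)|\le cc_0$ and $|\chi(P)|\le cc_0$. This holds for all such $\chi$. So $\ell^NP\in\widehat X+R_v$ as soon as $\ell^N\ge cc_0$, a bound independent of $v$.

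The last assertion follows from \eqref{integral} and \eqref{descent}.
\end{proof}

\section{Skew--hermitian forms}\label{S3}

Here we derive the numerical condition of Theorem \ref{M2}. Fix a polarised simple abelian variety $C$ over $\overline k$, and write $d=d_C$ and $\eps=\eps_C$. Let $E:=\End(C)\otimes\Ql$, with Rosati involution $\dagger$ and trace $\tr:E\to\Ql$. The left $E$--module $H:=\Vl C$ is free of rank $d$.

\begin{para}\label{mu}
Choose a basis of $\Ql(1)$, so that the Weil pairing $\langle\ ,\ \rangle$ takes values in $\Ql$. The rule $\tr(e\,(x|y))=\langle ex,y\rangle$ defines a nondegenerate form $(\ |\ ):H\times H\to E$. It is skew--hermitian: it is $E$--linear in $x$, and $(y|x)=-(x|y)^\dagger$. Let $\mathcal S_b$ be the space of all skew--hermitian forms on $E^b$.

We regard $x\in H^b$ as an $E$--linear map $E^b\to H$. For $p\in H^a$ we define $p^*:H\to E^a$ by $z\mapsto((z|p_i))_i$; every $E$--linear map $H\to E^a$ arises in this way. Consider
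$$\begin{aligned}
\mu_m:H^m\times H^b\times H^a\times H^b&\longrightarrow\Hom_E(E^m,E^a)\times\Hom_E(E^b,E^a)\times\mathcal S_b\\
(y,x,p,p')&\longmapsto\big(p^*y,\ \ p^*x,\ \ (x\,\cdot\,|p'\,\cdot\,)+(p'\,\cdot\,|x\,\cdot\,)\big).
\end{aligned}$$
\end{para}

\begin{prop}\label{density}
Assume $a\le d$. If $b\le d$ or $a+b\le2d+\eps$, then $\mu_m$ has dense image for all $m$ and $\ell$. Otherwise there is a prime $\ell$ for which the image of $\mu_0$ is not dense.
\end{prop}

The free submodules of given rank in $E^r$ form a compact subset of a Grassmannian. So the existence of a totally isotropic one is a closed condition on a form.

\begin{lem}\label{witt}
Let $1\le i\le r$. We have $2i\le r+\eps$ if and only if, for every $\ell$, every skew--hermitian form on $E^r$ has a totally isotropic free submodule of rank $i$.
\end{lem}

\begin{proof}
We use Albert's classification (\cite{Mum}, \S21), and treat separately the factors of $E$ indexed by the places above $\ell$ of the maximal real subfield of the centre of $\End(C)\otimes\Q$. Over a finite extension of $\Ql$, the largest dimension of an anisotropic form is $4$ for quadratic forms and $2$ for hermitian forms over a quadratic extension. Over the quaternion division algebra with its standard involution, it is $1$ for hermitian and $3$ for skew--hermitian forms. A central simple algebra over a local field with an involution of the second kind is split. For all this, see \cite{Scha}, Chapter 10.

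\emph{Type I.} The forms are alternating forms of dimension $r$ over fields. They have a totally isotropic subspace of dimension $\lceil r/2\rceil$, and those of maximal rank have no larger one. The condition is $2i\le r+1$.

In the other types the nondegenerate forms are dense, so we consider only these.

\emph{Type II.} At a split place, Morita equivalence gives alternating forms of dimension $2r$, in which we need an isotropic subspace of dimension $2i$. It exists exactly when $2i\le r$. At a ramified place we get hermitian forms for the standard involution. Their Witt index is $\lfloor r/2\rfloor$, which gives the same condition.

\emph{Type III.} At a split place we get all quadratic forms of dimension $2r$, and need Witt index at least $2i$. The least index is $\max(r-2,0)$, so the condition is $2i\le r-2$. It suffices at ramified places too, since the index there is an integer at least $(r-3)/2\ge i-\frac12$.

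\emph{Type IV.} At a place which splits in the centre, the involution exchanges two factors. All nondegenerate forms of rank $r$ are then isometric, and $2i\le r$ suffices. At the other places the algebra consists of $e\times e$ matrices over a field. We get all hermitian forms of dimension $re$, and need index at least $ie$. If $2i\le r-1$, the index is an integer at least $(re-2)/2\ge ie-\frac12$. If $2i\ge r$, a form which is not hyperbolic has index less than $ie$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{density}]
Suppose that $b\le d$ or $a+b\le2d+\eps$. We show that the image contains every triple $(\phi_0,\phi_1,\phi_2)$ in which $\phi_1$ is injective or surjective. These triples are dense.

The module $F:=\ker\phi_1$ is free of rank $\max(b-a,0)$. It has a free submodule $I$ of rank $\max(b-d,0)$ which is totally isotropic for $\phi_2$. For $b>d$ this is Lemma \ref{witt}, since $2(b-d)\le(b-a)+\eps$. The rank of $F/I$ is at most $d-a$, so there is a linear map $\psi:E^b\to E^{d-a}$ with $F\cap\ker\psi=I$. Identify $H$ with $E^a\oplus E^{d-a}$, let $p^*$ be the first projection, and put $y:=(\phi_0,0)$ and $x:=(\phi_1,\psi)$. Then $p^*y=\phi_0$, $p^*x=\phi_1$ and $\ker x=I$.

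Write $E^b=I\oplus J$ and put
$$\theta(\xi,\eta):=\phi_2(\xi_J,\eta_I)+\tfrac12\phi_2(\xi_J,\eta_J).$$
This sesquilinear form vanishes for $\xi\in\ker x$, so it equals $(x\xi|p'\eta)$ for some $p'$. Since $I$ is totally isotropic, $\theta(\xi,\eta)-\theta(\eta,\xi)^\dagger=\phi_2(\xi,\eta)$, as required.

Now suppose that $b>d$ and $a+b>2d+\eps$. The kernel of any $x:E^b\to H$ contains a free submodule of rank $b-d$. Hence, for every $(\phi_1,\phi_2)$ in the closure of the image of $\mu_0$, the module $\ker\phi_1$ contains a free submodule of rank $b-d$ which is totally isotropic for $\phi_2$. Take for $\phi_1$ a projection $E^b\to E^a$. By Lemma \ref{witt}, the property fails for some $\ell$ and some $\phi_2$.
\end{proof}

\section{The finiteness criterion}\label{S4}

We now prove Theorem \ref{M2}. The case $G=0$ is Poitou--Tate duality, so assume $G\ne0$. We first translate the problem into one about the cones $\cC_W$, and then compare these with the images of the maps $\mu_m$.

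\begin{prop}\label{criterion}
Condition \textup{(i)} of Theorem \ref{M2} holds if and only if $\cC_W$ is dense in $W^*$ for every $\ell$ and every finite dimensional $W\subseteq G(\overline k)\otimes\Ql$.
\end{prop}

To deal with the places above $\ell$, we need many rational points over fields of small local degree.

\begin{lem}\label{many}
For every finite $K|k$ there is an algebraic extension $K_\infty|K$, with bounded local degrees above $\ell$, such that $G(K_\infty)$ has infinite rank.
\end{lem}

\begin{proof}
If $T\ne0$, a splitting field of $T$ will do. Otherwise choose a finite surjective morphism $A\to\mathbb P^g$ over $K$, of degree $n\geq2$. Let $K_\infty$ be the compositum of all extensions of $K$ of degree at most $n$. Its local degrees above $\ell$ are bounded, because an $\ell$--adic field has finitely many extensions of given degree. In particular the torsion subgroup of $A(K_\infty)$ has finite order $e$.

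If $A(K_\infty)$ had finite rank, this rank would be attained over a finite subextension $K'$. For $P\in A(K_\infty)$ and $\sigma\in\Gal(K_\infty|K')$ the point $\sigma P-P$ would be torsion, so $eP\in A(K')$. Then $A(K_\infty)$ would be finitely generated, hence equal to $A(K'')$ for a number field $K''\supseteq K$. But by Hilbert's irreducibility theorem, some point of $\mathbb P^g(K)$ has a fibre which is integral over $K''$. Its points lie in $A(K_\infty)$ and not in $A(K'')$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{criterion}]
If all cones are dense, then all $r_\ell$ vanish by Theorem \ref{rank}, and (i) follows from Theorem \ref{M1}.

Suppose that $\cC_{W'}$ is not dense. The rank of $G(K_v)\hot\Zl$ is at most $\dim T$ for $v\nmid\ell$, and at most $\dim T+[K_v:\Ql]\dim G$ for $v\mid\ell$. By Lemma \ref{many} we can choose $K$ and a finitely generated free group $\Lambda\subseteq G(K)$ whose rank exceeds all these numbers, and such that $W:=\Lambda\otimes\Ql$ contains $W'$. Then $R_v\ne0$ for all $v$, and $\cC_W$ is not dense by \ref{grading}.

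Remove from $W^*$ the closure of $\cC_W$ and the finitely many proper subspaces $R_v^\perp$ with $v\in S$. What remains is a nonempty open cone, so it contains some $\phi\in\Hom(\Lambda,\Z)$. For $X:=\ker(\phi:\Lambda\to\Z)$, every $P\in W$ satisfies (a) and (b) of \ref{data}. By Theorem \ref{rank}, the 1--motive $[X\to G]$ over $K$ has $r_\ell\ge1$.
\end{proof}

\begin{lem}\label{large}
If $\dim T\ge2$, or if $a_C>d_C$ for some $C$, then some $\cC_W$ is not dense.
\end{lem}

\begin{proof}
Over a suitable $K$ there is a homomorphism $C^e\to G$ with finite kernel and $e>d_C$, where we allow $C=\Gm$ with $d_C=1$. Put $E:=\End(C)\otimes\Ql$. By Lemma \ref{many} we can enlarge $K$ and choose $P\in C^e(K)$ with $\End(C)$--linearly independent coordinates. Then $W:=\Mat_e(E)P$ is free of rank one over $\Mat_e(E)$.

The extension of $W$ by $\Vl C^e$ is a subrepresentation of $V_W$, on which $\Mat_e(E)$ acts compatibly with $\Gamma_K$. The kernels of the elements $h+n$ are submodules of it. So $s_n-s_0$ is of the form $gP\mapsto gy$ for some $y\in\Vl C^e$. The annihilator of $y$ is a nonzero left ideal, because $e>d_C$. By Lemma \ref{scaling}, every element of $\cC_W$ is therefore of the form $gP\mapsto\tr(g\nu)$ with a noninvertible $\nu\in\Mat_e(E)$. Such forms are not dense.
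\end{proof}

\begin{para}\label{ribet}
From now on assume $\dim T\le1$. Enlarge $K$ so that it splits $T$, and so that the simple factors of $A$ and their endomorphisms are defined over it. Using a product polarisation, we obtain an orthogonal decomposition
$$V_1=V'\perp V'',\qquad V'=\Vl A_0=\bigoplus_C(\Vl C)^{a_C},\qquad V''=\bigoplus_C(\Vl C)^{b_C}.$$
For $n\in\fu_1$ define $x_n\in V_1$ by $\beta_n=\langle x_n,\cdot\rangle$, with $x_n=0$ if $T=0$. Identifying $\fu_1$ with $\fu/\fu_2$ makes $n\mapsto x_n$ Galois equivariant.

Its image is $V''$. This is clear if $T=0$. Otherwise let $z\in A^\vee(K)$ be the extension class of $G$. Then $A_0$ is the largest abelian subvariety on which $z$ restricts to a torsion class. So Ribet's theorem says that the $\beta_n$ are exactly the forms vanishing on $V'$. By semisimplicity we get $\fu_1\simeq N\oplus V''$, where $N:=\{n\mid x_n=0\}$ is a direct summand of $\Hom(W,V_1)$.

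For any direct summand $N$ of a power of $V_1$, let $\cR_N$ be the space of Galois equivariant maps $f:N\oplus V''\to V_1$ such that
\begin{equation}\label{symmetry}
\langle x,f(y',x')\rangle=\langle x',f(y,x)\rangle\qquad\text{for all }(y,x),(y',x')\in N\oplus V''.
\end{equation}
Let $\cD_N\subseteq\cR_N^*$ be the set of forms $f\mapsto\langle f(y,x),p+p'\rangle$ with $(y,x)\in N\oplus V''$, $p\in V'$ and $p'\in V''$.
\end{para}

\begin{lem}\label{identify}
If $N=\bigoplus_C(\Vl C)^{m_C}$, then $\cD_N$ is identified with the product over $C$ of the images of the maps $\mu_{m_C}$, formed with $a=a_C$ and $b=b_C$.
\end{lem}

\begin{proof}
Condition \eqref{symmetry} does not involve the component of $f$ in $V'$. It says that the component in $V''$ vanishes on $N$ and is skew--adjoint on $V''$. By Faltings's theorem, $\cR_N$ is thus the direct sum over $C$ of the spaces
$$\Mat_{a\times m}(E)\oplus\Mat_{a\times b}(E)\oplus\{f\in\Mat_b(E)\mid f_{ij}^\dagger=-f_{ji}\}.$$
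On the first two summands our form is $\sum\tr(f_{ij}(y_j|p_i))$ and $\sum\tr(f_{ij}(x_j|p_i))$. On the third we have $\langle fx,p'\rangle=\langle fp',x\rangle$, so the form is
$$\tfrac12\sum\tr\Big(f_{ij}\big((x_j|p'_i)+(p'_j|x_i)\big)\Big).$$
The trace pairings are nondegenerate, and the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{M2}]
Assume (ii). By Proposition \ref{density} and Lemma \ref{identify}, $\cD_N$ is dense when $N$ is a power of $V_1$. It is then dense for every direct summand of such a power: extension by zero embeds the smaller space $\cR$ in the larger one, and restriction of forms maps the larger set $\cD$ onto the smaller one.

Let $W$ be given, write $\fu_1=N\oplus V''$, and put $W^\circ:=\{w\in W\mid\fu_2w=0\}$. For $w\in W^\circ$ define an equivariant map $f_w:\fu_1\to V_1$ by $f_w(n):=\alpha_n(w)$. Since $[\fu_1,\fu_1]\subseteq\fu_2$, we have
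$$\beta_n\alpha_{n'}(w)=\beta_{n'}\alpha_n(w)\qquad(n,n'\in\fu_1),$$
which is \eqref{symmetry}. By \eqref{faithful}, $w\mapsto f_w$ embeds $W^\circ$ in $\cR_N$. Restricting $\cD_N$, we see that the forms $\pi_1\alpha_n|_{W^\circ}$ are dense in $(W^\circ)^*$. As $\dim V_2\le1$, every form on $W$ vanishing on $W^\circ$ equals $\pi_2\gamma$ for some $\pi_2$ and some $\gamma\in\fu_2$. Hence $\cC_W$ is dense, and Proposition \ref{criterion} gives (i).

Now assume that (ii) fails. By Proposition \ref{criterion} we must find a cone which is not dense. By Lemma \ref{large} we may assume that $\dim T\le1$ and that $a_C\le d_C$ for all $C$. By Proposition \ref{density} and Lemma \ref{identify}, there is then a prime $\ell$ for which $\cD_0$ is not dense in $\cR_0^*$. We realise $\cD_0$ as a cone $\cC_W$, by an $\ell$--adic version of the construction in \cite{JR}.

Let $\fl=\fl_0\oplus\fu_1$ be the Lie algebra attached to $W=0$. It acts on $V$, and $\fu_1\simeq V''$ is commutative. Extend the action to $\cR_0\oplus V$ by
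$$\fl_0\cdot f:=0,\qquad n\cdot f:=f(x_n)\in V_1\qquad(f\in\cR_0,\ n\in\fu_1).$$
This respects the brackets $[\fl_0,\fu_1]$ because $f$ is equivariant, and the brackets $[\fu_1,\fu_1]=0$ by \eqref{symmetry}. It integrates to a representation of a small open subgroup of the image of $\Gamma_K$ in $\GL(V)$. After enlarging $K$, we thus have an extension of the trivial $\Gamma_K$--module $\cR_0$ by $V$.

Its connecting map $\cR_0\to H^1(K,V)$ is injective. Indeed, an invariant vector $(f,v)$ is killed by $h$, so $v=0$, and by $\fu_1$, so $f=0$. By Lemma \ref{alg}, applied to $[0\to G]$, the image $W$ of this map lies in $G(K)\otimes\Ql$. Our extension is then isomorphic to $V_W$. It has $\fu_2=0$, so $\cC_W=\cD_0$.

The final assertion of the theorem follows from (i) and Theorem \ref{M1}.
\end{proof}

\section{The right kernel of the pairing $(\ast)$}\label{S5}

This section proves Theorem \ref{M3}. We begin with the positive part, which rests on an extension of Lemma 5.2 of \cite{Jos}. For simple abelian varieties, the underlying local--global principle is the main theorem of \cite{Jos2}.

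\begin{lem}\label{vanish}
Let $M$ be as in Theorem \ref{M3}\,\textup{(2)}. Then $\Sha^0_\ell(K,M)=0$ for every sufficiently large finite extension $K|k$.
\end{lem}

\begin{proof}
Take $K$ as in \ref{ribet} and such that $Y$ is constant. We may assume $G\ne0$, and use the notation of \ref{data} with $X=u(Y)$ and $\Lambda=G(\cO_{K,S})$. We claim that the forms $\psi\in V_W^*$ with $\psi s_v=0$ for some Frobenius section $s_v$ are dense.

Write $\psi=(\phi,\pi_1,\pi_2)$ on $W\oplus V_1\oplus V_2$. Since $a_C\le d_C$ for all $C$, the module $V_1^*$ contains a free $\End(A)\otimes\Ql$--module of rank one. So for a dense set of $\psi$, the form $\pi_1$ has trivial annihilator and $\pi_2$ is injective. For such $\psi$, Faltings's theorem shows that $\ker\pi_1$ contains no nonzero subrepresentation. All $\beta_n$ vanish because $G$ is isogenous to $A\times T$, so
$$\psi s_n=\phi-(\pi_1\alpha_n+\tfrac12\pi_2\gamma_n).$$
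Suppose that $w\in W$ is killed by all the forms in brackets. Then $\fu_2w=0$, and the subrepresentation $\fu_1w$ of $V_1$ lies in $\ker\pi_1$. So $w=0$ by \eqref{faithful}. The linear map $n\mapsto\pi_1\alpha_n+\frac12\pi_2\gamma_n$ is therefore onto $W^*$, and $\psi s_n=0$ for some $n$. Let $s_v$ tend to $s_n$, using Lemma \ref{frob}, and let $\mathrm{pr}:V_W\to W$ be the projection. Then $\psi-\psi s_v\mathrm{pr}$ kills $s_v(W)$ and tends to $\psi$. This proves the claim.

Now let $P\in\widehat\Lambda\setminus\widehat X$. Choose a lift $\widetilde P\in\TL$, and let $\mathrm T_X\subseteq\TL$ be the preimage of $\widehat X$. The forms $\psi$ with $\psi(\mathrm T_X)\subseteq\Zl$ and $\psi(\widetilde P)\notin\Zl$ make up a nonempty open set. One of them kills some $s_v(W)$. Hence $\widetilde P\notin\mathrm T_X+s_v(W)$, and so $P\notin\widehat X+R_v$. We conclude by \eqref{integral}.
\end{proof}

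\begin{proof}[Proof of Theorem \ref{M3}\,\textup{(2)}]
Here all $b_C$ are zero, so the duality is a case of Theorem \ref{M2}. There is an exact sequence
$$0\to H^1(k,Z)\to H^0(k,M)\to G(\overline k)/u(Y),$$
whose last map factors through $H^0(K,M)$. By Lemma \ref{vanish} we get $\Sdiv(k,M)\subseteq H^1(k,Z)$. An element of $H^0(k_v,M)$ divisible by every integer maps to zero in the finite group $H^1(k_v,Y)$, which gives the upper bound. The lower bound is $\Sha^0(k,M)$. If the local maps are injective, the two bounds agree.
\end{proof}

\begin{para}\label{example}
We turn to the example over $\Q$, which is reminiscent of Wang's counterexample to Grunwald's theorem. Put $F:=\Q(\sqrt{-7})$ and
$$Y:=\Z[\Gal(F|\Q)]\oplus\Z .$$
Let $u:Y\to\Gm$ send both elements of $\Gal(F|\Q)$ to $2$, and the generator of $\Z$ to $-7$. As $Y$ is a permutation module, $H^0(\Q,M)=\Q^*/\langle4,-7\rangle$. Likewise, $H^0(\Q_p,M)$ is $\Q_p^*/\langle2,-7\rangle$ if $p$ splits in $F$, and $\Q_p^*/\langle4,-7\rangle$ otherwise. Any inert prime shows that $\Sha^0(\Q,M)=0$.

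The class of $2$ has order two. It vanishes in every $H^0(\Q_v,M)\hot\Z_2$:
\begin{itemize}
\item at split primes, which include $p=2$, it is already zero in $H^0(\Q_p,M)$;
\item at an inert prime, $-7$ is a nonsquare unit and so generates $\Z_p^*\hot\Z_2$;
\item at $p=7$, the element $2$ has order three in the residue field;
\item at infinity, $2$ is positive.
\end{itemize}
So $\Sdiv(\Q,M)\ne0$. Here $Z$ is the sign character of $F$, and $H^1(\Q,Z)$ has order two. Thus $\Sha^2(\Q,M^\vee)\simeq\Z/2\Z$ by Theorem \ref{M3}\,(2).
\end{para}

\begin{para}
Since this contradicts a published statement, we also exhibit the nonzero class directly. The dual of $M$ is $[\Z\to\mathrm{Res}_{F|\Q}\Gm\times\Gm]$ with $1\mapsto(2,-7)$. There is an exact sequence
$$H^1(\Q,\Q/\Z)\to\Br F\oplus\Br\Q\to H^2(\Q,M^\vee),$$
in which $\chi$ maps to the pair of cyclic algebras $((\chi,2)_F,(\chi,-7))$. Let $\omega\in\Br F$ have invariant $\frac12$ at the two places above $2$, and $0$ elsewhere. The image of $(\omega,0)$ is locally trivial; at $2$, use the unramified quadratic character.

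Suppose that $(\omega,0)$ came from a global $\chi$, which we could take of $2$--power order. Then $(\chi,2)$ would have invariant $\frac12$ at $2$, and $0$ at the other split primes. Since $(\chi,-7)=0$, the last three items of \ref{example} would give invariant $0$ at all remaining places. This violates the reciprocity law.

The gap in \cite{Jos} lies in the last paragraph of the proof of Lemma 5.1. The retraction supplied by Maschke's theorem need not preserve the lattice, so the direct sum decomposition displayed there can fail. The finiteness theorem of that paper does not depend on this step.
\end{para}

\begin{proof}[Proof of Theorem \ref{M3}\,\textup{(1)}]
It remains to treat arbitrary $G\neq0$ and $\ell$. Enlarge $k$ so that it is totally imaginary and $G(k)$ contains a point $Q$ of infinite order. Let $L$ be the image of $\Gamma_k$ in $\GL(\Tl G)$. A suitable power $\sigma\in L$ of a Frobenius element satisfies $\sigma\equiv1\bmod\ell$ and $\det(\sigma-1)\ne0$. Choose $n$ with $\ell^n\nmid\det(\sigma-1)$, and let $L_n\subseteq L$ be the kernel of reduction modulo $\ell^n$.

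The open subgroups $L':=\langle\sigma\rangle L_n$ and $L'':=\langle\sigma^\ell\rangle L_n$ define a cyclic extension $K_0'|K_0$ of degree $\ell$. Every $\tau\in L'\setminus L''$ is congruent modulo $\ell^n$ to some $\sigma^j$ with $j>0$ prime to $\ell$. As $1+\sigma+\dots+\sigma^{j-1}$ is invertible, $\det(\tau-1)$ has the same valuation as $\det(\sigma-1)$. So at a good place $v\nmid\ell$ with Frobenius in $L'\setminus L''$, the group $G(\cO_v)\hot\Zl$ is killed by $\ell^n$.

Let $S$ consist of the places of $K_0$ which divide $\ell$, or where $G$ has bad reduction, or where $Q$ is not integral. Choose distinct places $v_1,v_2\notin S$ inert in $K_0'$. By weak approximation and Krasner's lemma, there is an \'etale $K_0$--algebra $K$ of degree $\ell$ which is isomorphic to $K_0'$ locally at $S\cup\{v_1\}$ and is split at $v_2$. It is a field different from $K_0'$. Thus $K':=KK_0'$ is cyclic of degree $\ell$ over $K$, and all places above $S$ split in $K'|K$.

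Put $P:=\ell^nQ$ and $Y:=\Z[\Gal(K'|K)]$, and let $u$ send every group element to $P$. Then $H^0(K,M)=G(K)/\ell\Z P$. This group embeds in $H^0(K_v,M)$ for any inert $v$, so $\Sha^0(K,M)=0$. The class of $P$ has order $\ell$ and vanishes at split places. At the other places, Frobenius lies in $L'\setminus L''$, so $P$ vanishes in $G(K_v)\hot\Zl$. Hence $\Sha^0_\ell(K,M)\ne0$, and Theorem \ref{M1} finishes the proof.
\end{proof}

\section{Tate 1--motives and the Leopoldt defect}\label{S6}

We deduce Theorem \ref{M4} from the rank formula. The Leopoldt defect of $k$ at $\ell$ is the dimension of the kernel of
$$\cO_k^*\otimes\Ql\longrightarrow\prod_{v\mid\ell}(k_v^*\hot\Zl)\otimes\Q ,$$
and Leopoldt's conjecture says that it is zero.

\begin{para}\label{tate}
Let $U\subseteq k^*$ be finitely generated, and put $U_\ell:=U\otimes\Ql$. Take $G=\Gm^s$ and $\Lambda=U^s$. For $s=1$, \eqref{faithful} shows that $\fu=\Hom(U_\ell,\Ql(1))$. For general $s$, the same algebra acts diagonally. So $\cC_W$ is the closed cone of tensors of rank at most one,
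$$(w_1,\dots,w_s)\longmapsto\textstyle\sum_i\pi_i\lambda(w_i)\qquad(\pi_i\in\Ql,\ \lambda\in\Hom(U_\ell,\Ql)).$$
Moreover $R_v\otimes\Q=N_v^s$, where $N_v$ is the kernel of $U_\ell\to(k_v^*\hot\Zl)\otimes\Q$. Given a basis of $U_\ell$, we write elements of $W$ as matrices with rows $w_i$.
\end{para}

\begin{proof}[Proof of Theorem \ref{M4}]
(1) Take $k=\Q$, $U=\langle2,3,5\rangle$ and $s=3$. As in \cite{JP}, let $X$ be the group of integral matrices of trace zero. The trace form has rank three, so every $P\in W$ satisfies (a). Since $\Q_p^*\hot\Zl$ has rank at most two, $N_p\neq0$. Thus $N_p^3$ contains a matrix of nonzero trace, and every $P$ satisfies (b). So $M=[X\to\Gm^3]$ has $r_\ell\ge1$ for all $\ell$. This persists over every number field, because restriction is injective on $\Sha^0_\ell\otimes\Q$.

(2) Let $\eta_1,\dots,\eta_n$ be fundamental units of $k$, and put $\eta_0:=\ell$. Let $Y$ be the group of integral matrices $(y_{ij})_{0\le i,j\le n}$ with $y_{0j}=y_{j0}$ for all $j$, and define
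$$u:Y\to\Gm^{n+1},\qquad u(y):=\Big(\prod_j\eta_j^{y_{ij}}\Big)_{0\le i\le n}.$$
We apply Theorem \ref{rank} with $S=\{v\mid\ell\}$ and $U=\cO_k[1/\ell]^*$. Let $W_0\simeq\Mat_{n+1}(\Ql)$ be the space of elements of $W$ whose coordinates lie in the span of the $\eta_j$.

Taking forms $\lambda$ which kill all $\eta_j$, we see that (a) implies $P\in W_0$. Conversely, a nonzero form on $W_0$ vanishing on $X=u(Y)$ is given by an alternating matrix, so it has rank at least two. Hence every $P\in W_0$ satisfies (a).

The map $y\mapsto\sum_{j\ge1}\eta_j\otimes(y_{0j}-y_{j0})$ identifies $W_0/X_\ell$ with $\cO_k^*\otimes\Ql$. Let $v\mid\ell$. A matrix in $W_0$ with all rows in $N_v$ has $y_{i0}=0$ for all $i$, as one sees by taking valuations. So the image of $W_0\cap N_v^{n+1}$ is $N_v\cap(\cO_k^*\otimes\Ql)$. Condition (b) now gives
$$\widetilde X/X_\ell\simeq(\cO_k^*\otimes\Ql)\cap\bigcap_{v\mid\ell}N_v ,$$
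whose dimension is the Leopoldt defect.
\end{proof}

\section{Remaining questions}

Theorem \ref{M2} allows the ground field to grow. For abelian varieties this cannot be avoided, since $G(k)$ may be finite. When $T\ne0$ there is no such shortage of points.

\begin{que}
Suppose that $T\ne0$ and that $G$ violates condition (ii) of Theorem \ref{M2}. Is there a 1--motive $M=[Y\to G]$ over $k$ itself with $\Sha^2(k,M^\vee)$ infinite?
\end{que}

Theorem \ref{M3} confines $\Sdiv(k,M)$ between two groups which depend only on lattices. The examples of section \ref{S5} suggest that its exact position is governed by the way the splitting field of $Y$ meets the division fields of $u(Y)$.

\begin{que}
For $G=\Gm$, is there a closed description of $\Sdiv(k,M)/\Sha^0(k,M)$, comparable to the description of the special case in the Grunwald--Wang theorem?
\end{que}

\begin{thebibliography}{Jos2}

\bibitem[BK]{BK} G.~Banaszak and P.~Kraso\'n, \emph{On arithmetic in Mordell--Weil groups}, Acta Arith. \textbf{150} (2011), 315--337.

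\bibitem[Bog]{Bog} F.~Bogomolov, \emph{Sur l'alg\'ebricit\'e des repr\'esentations $\ell$--adiques}, C. R. Acad. Sci. Paris \textbf{290} (1980), 701--703.

\bibitem[Fal]{Fal} G.~Faltings, \emph{Endlichkeitss\"atze f\"ur abelsche Variet\"aten \"uber Zahlk\"orpern}, Invent. Math. \textbf{73} (1983), 349--366.

\bibitem[HS]{HS} D.~Harari and T.~Szamuely, \emph{Arithmetic duality theorems for 1--motives}, J. reine angew. Math. \textbf{578} (2005), 93--128; corrigenda, ibid. \textbf{632} (2009), 233--236.

\bibitem[JR]{JR} O.~Jacquinot and K.~Ribet, \emph{Deficient points on extensions of abelian varieties by $\Gm$}, J. Number Theory \textbf{25} (1987), 133--151.

\bibitem[Jos]{Jos} P.~Jossen, \emph{On the second Tate--Shafarevich group of a 1--motive}, Algebra Number Theory \textbf{7} (2013), 2511--2544. Statements and numbering are quoted from arXiv:0811.2917.

\bibitem[Jos2]{Jos2} P.~Jossen, \emph{Detecting linear dependence on a simple abelian variety}, arXiv:1003.2109.

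\bibitem[JP]{JP} P.~Jossen and A.~Perucca, \emph{A counterexample to the local--global principle of linear dependence for abelian varieties}, C. R. Math. Acad. Sci. Paris \textbf{348} (2010), 9--10.

\bibitem[Mum]{Mum} D.~Mumford, \emph{Abelian varieties}, Oxford University Press, 1970.

\bibitem[ND]{ND} K.-H.~Nguyen-Dang, \emph{Ribet points, geometric divisibility sequence and order of reductions on semiabelian varieties}, arXiv:2608.19742.

\bibitem[Rib]{Rib} K.~Ribet, \emph{Kummer theory on extensions of abelian varieties by tori}, Duke Math. J. \textbf{46} (1979), 745--761.

\bibitem[Scha]{Scha} W.~Scharlau, \emph{Quadratic and Hermitian forms}, Grundlehren Math. Wiss. \textbf{270}, Springer, 1985.

\bibitem[Schi]{Schi} A.~Schinzel, \emph{On power residues and exponential congruences}, Acta Arith. \textbf{27} (1975), 397--420.

\bibitem[Ser]{Ser} J.-P.~Serre, \emph{Sur les groupes de congruence des vari\'et\'es ab\'eliennes}, Izv. Akad. Nauk SSSR Ser. Mat. \textbf{28} (1964), 3--20; II, ibid. \textbf{35} (1971), 731--737.

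\end{thebibliography}

\end{document}
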